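\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm,mathtools}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fz}{\mathfrak z}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cT}{\mathcal T}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\ui}{\underline i}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\supp}{supp}

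\title[Rigidity of BSDH varieties for all reduced expressions]{Rigidity of Bott-Samelson-Demazure-Hansen varieties for all reduced expressions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a complex simple algebraic group or, more generally, a symmetrizable Kac--Moody group. Let $Z(w,\ui)$ be the Bott-Samelson-Demazure-Hansen variety attached to a reduced expression $\ui$ of an element $w$ of the Weyl group.

We show that every higher cohomology module of the tangent bundle of $Z(w,\ui)$ is a direct sum of cohomology modules of explicit line bundles on Schubert varieties. This yields a necessary and sufficient condition, in terms of roots, for the rigidity of $Z(w,\ui)$, valid for all $w$ and all $\ui$ (see Theorem \ref{main}). For $G=PSp(2n,\mathbb C)$ we also compute the dimension of the space of first order deformations.
\end{abstract}

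\maketitle

\section{Introduction}

Let $G$ be a simple algebraic group over $\mathbb C$, or the Kac--Moody group of a symmetrizable generalized Cartan matrix. Let $T$ be a maximal torus, $W$ the Weyl group, $R=R^+\sqcup R^-$ the set of roots, and $\alpha_1,\ldots,\alpha_n$ the simple roots, with reflections $s_1,\ldots,s_n$. We write $\langle\mu,\gamma\rangle$ for the value of a weight $\mu$ on the coroot of a real root $\gamma$, and we put $R^+(w)=\{\gamma\in R^+: w(\gamma)<0\}$. Let $B\supset T$ be the Borel subgroup whose roots are negative. For $w\in W$ and a character $\mu$ of $B$, let $H^p(w,\mu)$ be the $p$-th cohomology module of the associated line bundle on the Schubert variety $X(w)=\overline{BwB/B}$.

Each reduced expression $\ui=(i_1,\ldots,i_r)$ of $w$ gives a desingularization $Z(w,\ui)$ of $X(w)$, the Bott-Samelson-Demazure-Hansen (BSDH) variety. The complement of its open $B$-orbit is a simple normal crossing divisor $D$. We call a smooth projective variety $Z$ \emph{rigid} if $H^1(Z,T_Z)=0$.

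Suppose for the moment that $G$ is of finite type. Kannan \cite{Ka} showed that the restriction of $T_{G/B}$ to a Schubert variety has no higher cohomology. Chary, Kannan and Parameswaran \cite{CKP} showed that the tangent bundle of $Z(w,\ui)$ has no cohomology in degrees $\geq2$, and that $Z(w,\ui)$ is rigid when $G$ is simply laced. In the other types rigidity depends on $\ui$, and Chary and Kannan \cite{CK} asked which reduced expressions give rigid varieties.

They settled the case where $G=PSp(2n,\mathbb C)$, $w$ is the longest element $w_0$, and $\ui$ is obtained by repeating a Coxeter element. Kannan and Saha treated the same expressions of $w_0$ in type $B_n$ \cite{KS1} and in types $F_4$ and $G_2$ \cite{KS2}. Sufficient conditions for vanishing, obtained by toric methods, are given in \cite{Ch1} and, in the Kac--Moody setting, in \cite{Ch2}. Some nontrivial deformations are studied in \cite{OS}.

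In this article we answer the question for every $w$, every $\ui$ and every $G$ as above. Put $u_j=s_{i_1}\cdots s_{i_j}$. Call a pair of positions $t<j$ \emph{critical} if
\[
m:=-\langle\alpha_{i_j},\alpha_{i_t}\rangle\geq2\qquad\text{and}\qquad \langle\alpha_{i_j},\alpha_{i_k}\rangle=0\ \text{ for all } t<k<j.
\]
For such a pair, put $\mu_{t,j}=\alpha_{i_j}+(m-1)\alpha_{i_t}$.

\begin{theorem*}
Let $\ui$ be a reduced expression of $w\in W$, and let $Z=Z(w,\ui)$.
\begin{enumerate}
\item $H^p(Z,T_Z(-\log D))=0$ for all $p\geq1$.
\item For all $p\geq 1$ there are isomorphisms of $B$-modules
\[
H^p(Z,T_Z)\simeq\bigoplus_{j=1}^rH^p(u_{j-1},\alpha_{i_j})\simeq\bigoplus_{(t,j)\ \mathrm{critical}}H^{p-1}(u_t,\mu_{t,j}).
\]
\item $Z$ is rigid if and only if, for every critical pair $(t,j)$, some $\gamma\in R^+(u_t)$ satisfies $\langle\mu_{t,j},\gamma\rangle<0$.
\end{enumerate}
\end{theorem*}

Statement (1) and the first isomorphism in (2) are proved for non reduced expressions as well. The theorem shows in particular that $Z(w,\ui)$ is rigid for every simply laced Kac--Moody group.

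For $G=PSp(2n,\mathbb C)$ the answer is very short. Let $2\epsilon_{b_1},2\epsilon_{b_2},\ldots$ be the long roots in the sequence $\alpha_{i_1},u_1(\alpha_{i_2}),\ldots,u_{r-1}(\alpha_{i_r})$, in order of appearance. Then
\[
Z(w,\ui)\text{ is rigid}\iff b_1\neq n-1\ \text{ and }\ b_2\neq\max(\{1,\ldots,n\}\setminus\{b_1\}),
\]
where a condition on an undefined $b_k$ is omitted. The main theorem of \cite{CK} is a special case (see Corollary \ref{typeC} and Example \ref{coxeter}).

The papers \cite{CK,KS1,KS2} filter $T_Z$ by relative tangent bundles and analyse the connecting maps weight by weight. We use instead the subsheaf $T_Z(-\log D)$. We show that its higher cohomology equals that of $T_{G/B}$ on $X(w)$, and so does not depend on $\ui$. In finite type, (1) then follows from \cite{Ka}, and a reader interested only in this case may skip Sections 4 and 5. Those two sections rely on symmetrizability, and we make no claim for other generalized Cartan matrices.

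The article is arranged as follows. Section 2 fixes notation and lists the results that we quote. Section 3 compares $T_Z(-\log D)$ with $T_{G/B}$. Section 4 contains an auxiliary computation in Lie algebra cohomology, which is used in Section 5 to extend Kannan's vanishing theorem to symmetrizable Kac--Moody groups. In Section 6 we prove the theorem and make it explicit in types $B_n$, $C_n$, $F_4$ and $G_2$.

\section{Preliminaries}

Our references for Kac--Moody algebras and groups are \cite{Kac} and \cite{Ku}. We take $G$ as in \cite{Ku}, completed along the negative roots. In finite type this is the simply connected group, which has the same BSDH varieties as the adjoint group.

Let $\fg=\fn^-\oplus\fh\oplus\fn$ be the Kac--Moody algebra, with Chevalley generators $e_i,f_i$. Put $\fb=\fn^-\oplus\fh$, $\fb^+=\fh\oplus\fn$ and $\fp_i=\fb\oplus\mathbb Ce_i$, and let $P_i\supset B$ be the corresponding minimal parabolic subgroup. Let $(\ ,\ )$ be a standard invariant form, so that $(\alpha_i,\alpha_i)>0$. Fix a character $\rho$ with $\langle\rho,\alpha_i\rangle=1$ for all $i$, and put $v\cdot\lambda=v(\lambda+\rho)-\rho$. We write $\mu\leq\lambda$ if $\lambda-\mu$ is a sum of simple roots. By \cite[\S 11.6]{Kac},
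\begin{equation}\label{rho}
(2\rho-\gamma,\gamma)\geq0\quad\text{for }\gamma\in R^+,\text{ with equality only if $\gamma$ is simple.}
\end{equation}

By a $B$-module we mean a union $V$ of finite dimensional algebraic $B$-modules; an example is $\fg/\fb$. We denote by $\cL(V)$ the associated homogeneous sheaf on $G/B$, as well as its restrictions and pull backs. We put $H^p(w,V)=H^p(X(w),\cL(V))$.

Let $\ui=(i_1,\ldots,i_r)$ be any sequence, reduced or not. Put
\[
Z_j=P_{i_1}\times^B\cdots\times^BP_{i_j}/B,\qquad Z=Z(\ui)=Z_r,
\]
and let $\phi:Z_j\to G/B$ be the product map. Its image is $X(u_j)$, where $u_0=id$ and $u_j$ is the longer of $u_{j-1}$ and $u_{j-1}s_{i_j}$. The projection $\pi_j:Z_j\to Z_{j-1}$ is the pull back of the $\mathbb P^1$-bundle $G/B\to G/P_{i_j}$. Its relative tangent bundle is $\cL(\alpha_{i_j})$, and it has the section $[p_1,\ldots,p_{j-1}]\mapsto[p_1,\ldots,p_{j-1},1]$.

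Let $D_j\subset Z$ be the inverse image of this section. Then $D=\sum D_j$ has simple normal crossings, and $\bigcap D_j$ is a single point $o$. The line bundle $\cL(\rho)$ is nef, it has degree one on the fibres of $\pi_r$, and (see \cite[\S 8.1]{Ku})
\begin{equation}\label{can}
\cO_Z(K_Z+D)\simeq\cL(-\rho).
\end{equation}

We have $R\phi_*\cO_Z=\cO_{X(u_r)}$. For reduced $\ui$, see \cite[\S 8.2]{Ku}. In general, induction and flat base change give $R\phi_*\cO_Z=q^*Rq_*\cO_{X(u_{r-1})}$, where $q:G/B\to G/P_{i_r}$. This equals $\cO_{X(u_r)}$, by the reduced case if $u_r\ne u_{r-1}$, and because $X(u_{r-1})$ is a union of fibres of $q$ otherwise. Hence $H^p(Z,\cL(V))=H^p(u_r,V)$.

If $l(s_iw)<l(w)$, then $H^p(w,V)$ is a $P_i$-module, and the Leray spectral sequence gives
\begin{equation}\label{ses}
0\to H^1(s_i,H^{p-1}(s_iw,V))\to H^p(w,V)\to H^0(s_i,H^p(s_iw,V))\to0.
\end{equation}
Pushing forward along $\pi_r$ gives the following lemma of Demazure (see \cite{Dem} and \cite[Lemma 2.2]{CK}).

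\begin{lemma}\label{dem}
Suppose that $l(ws_i)<l(w)$, and let $p\geq0$.
\begin{enumerate}
\item If $V$ is a $P_i$-module, the restriction $H^p(w,V)\to H^p(ws_i,V)$ is an isomorphism. This applies to any character $\lambda$ with $\langle\lambda,\alpha_i\rangle=0$.
\item If $\langle\lambda,\alpha_i\rangle=-1$, then $H^p(w,\lambda)=0$.
\item If $\langle\lambda,\alpha_i\rangle\leq-2$, then $H^p(w,\lambda)\simeq H^{p-1}(w,s_i\cdot\lambda)$.
\end{enumerate}
\end{lemma}

The next criterion goes back to Polo \cite{Po} and Dabrowski \cite{Da}. We include a proof which covers the Kac--Moody case.

\begin{lemma}\label{sections}
$H^0(w,\lambda)\neq0$ if and only if $\langle\lambda,\gamma\rangle\geq0$ for all $\gamma\in R^+(w)$.
\end{lemma}

\begin{proof}
Let $\ui$ be a reduced expression of $w$. The (pro)unipotent radical $U$ of $B$ is transitive on $Z\setminus D$. So $\cL(\lambda)$ has a nowhere vanishing $U$-invariant section $\sigma$ on $Z\setminus D$, unique up to a scalar. Since a non zero $B$-module has a non zero $U$-invariant vector, $H^0(w,\lambda)\ne0$ if and only if $\sigma$ has no poles.

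Put $\gamma_k=s_{i_r}\cdots s_{i_{k+1}}(\alpha_{i_k})$, so that $R^+(w)=\{\gamma_1,\ldots,\gamma_r\}$. As $\gamma_k>0$, the points
\[
[\dot s_{i_1},\ldots,\dot s_{i_{k-1}},g,\dot s_{i_{k+1}},\ldots,\dot s_{i_r}],\qquad g\text{ in the Levi subgroup of }P_{i_k},
\]
form a projective line. It meets $D_k$ transversally in one point, it meets no other $D_j$, and $\cL(\lambda)$ has degree $\langle\lambda,\gamma_k\rangle$ on it. So $\sigma$ has order $\langle\lambda,\gamma_k\rangle$ along $D_k$.
\end{proof}

We also use the logarithmic Akizuki--Nakano theorem, in the form below (see \cite[Theorem 2.1.1]{AMPW}; it also follows from \cite[\S 6]{EV}).

\begin{theorem}\label{AN}
Let $Y$ be a smooth projective variety and $E$ a reduced simple normal crossing divisor on $Y$. Let $A$ be an ample $\mathbb Q$-divisor such that $\lceil A\rceil-A$ is supported on $E$. Then $H^p(Y,\Omega^q_Y(\log E)(\lceil A\rceil-E))=0$ for $p+q>\dim Y$.
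\end{theorem}

\section{Cohomology modules of the logarithmic tangent bundle}

In this section $\ui$ is an arbitrary sequence, and $\cT_Z=T_Z(-\log D)$. For $r\geq1$ we write $\pi=\pi_r$ and $Z'=Z_{r-1}$, and we identify $Z'$ with $D_r$. Let $D'$ be the boundary divisor of $Z'$, and let $T_\pi$ be the relative tangent bundle.

\begin{lemma}\label{H2}
$H^p(Z,T_\pi(-D_r))=0$ for $p\geq2$.
\end{lemma}

\begin{proof}
The section of each $\pi_j$ is $\pi_j$-ample. By induction, $Z'$ therefore has an ample divisor $A'$ which is a combination of all the components of $D'$ with positive coefficients. Let $H$ be a divisor of $\cL(\rho)$. Since $H$ is nef and $\pi$-ample, $A=H+\varepsilon\pi^*A'$ is ample for every rational $\varepsilon>0$. For small $\varepsilon$ we have $\lceil A\rceil-D=H-D_r$. By \eqref{can}, $\cT_Z\simeq\Omega_Z^{r-1}(\log D)(H)$. So Theorem \ref{AN} gives $H^p(Z,\cT_Z(-D_r))=0$ for $p\geq2$.

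Consider the exact sequences
\begin{gather*}
0\to T_\pi(-2D_r)\to\cT_Z(-D_r)\to(\pi^*\cT_{Z'})(-D_r)\to0,\\
0\to T_\pi(-2D_r)\to T_\pi(-D_r)\to\cO_{D_r}\to0.
\end{gather*}
The last term of the first one has no cohomology, because $\cO(-D_r)$ has degree $-1$ on the fibres of $\pi$. Hence $H^p(Z,T_\pi(-2D_r))=0$ for $p\geq2$. As $\cO_{D_r}$ has no higher cohomology, the second sequence proves the lemma.
\end{proof}

Let $\cE=\cL(\fg/\fb)$ be the pull back to $Z$ of the tangent sheaf of $G/B$, and let $d\phi:T_Z\to\cE$ be the differential of $\phi$. In the left trivializations at $(p_1,\ldots,p_r)$, it sends $(\xi_1,\ldots,\xi_r)$ to the class of $\sum_j\Ad(p_{j+1}\cdots p_r)^{-1}\xi_j$. It maps $T_\pi$ isomorphically onto $\cL(\fp_{i_r}/\fb)$. The quotient $\cL(\fg/\fp_{i_r})$ is a pull back from $Z'$, so its twist by $\cO(-D_r)$ has no cohomology. Thus $d\phi$ induces isomorphisms
\begin{equation}\label{rel}
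H^p(Z,T_\pi(-D_r))\simeq H^p(Z,\cE(-D_r))\qquad(p\geq0).
\end{equation}

\begin{proposition}\label{compare}
$H^p(Z,\cT_Z)\simeq H^p(u_r,\fg/\fb)$ for all $p\geq1$.
\end{proposition}

\begin{proof}
Let $\mathcal I_o$ be the ideal sheaf of $o$. Logarithmic vector fields vanish at $o$, so $d\phi$ maps $\cT_Z$ into $\mathcal I_o\cE$.

\underline{Claim:} The map $\cT_Z\to\mathcal I_o\cE$ is an isomorphism on cohomology in all degrees.

We use induction on $r$. For $r=0$ both sheaves are zero. For $r\geq1$, put $\mathcal F=T_Z(-\log\pi^*D')$. Restriction to $D_r=Z'$ gives a commutative diagram with exact rows
\[
\begin{array}{ccccccccc}
0&\to&\mathcal F(-D_r)&\to&\cT_Z&\to&\cT_{Z'}&\to&0\\
&&\downarrow&&\downarrow&&\downarrow\\
0&\to&\cE(-D_r)&\to&\mathcal I_o\cE&\to&\mathcal I_o(\cE|_{Z'})&\to&0.
\end{array}
\]
The right vertical map is an isomorphism on cohomology by induction. Since $\mathcal F/T_\pi=\pi^*\cT_{Z'}$, the inclusion $T_\pi(-D_r)\subset\mathcal F(-D_r)$ is an isomorphism on cohomology. By \eqref{rel}, so is the left vertical map. The five lemma proves the claim.

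The elements of $\fg$ give global sections of $\cE$ which span its fibre at $o$. Hence $H^p(Z,\mathcal I_o\cE)=H^p(Z,\cE)$ for $p\geq1$, and the proposition follows.
\end{proof}

\begin{corollary}\label{surj}
Let $w\in W$.
\begin{enumerate}
\item $H^p(w,\fg/\fb)=0$ for $p\geq2$.
\item If $l(ws_i)>l(w)$, the restriction $H^1(ws_i,\fg/\fb)\to H^1(w,\fg/\fb)$ is surjective.
\end{enumerate}
\end{corollary}

\begin{proof}
By Lemma \ref{H2} and \eqref{rel}, the restriction $H^p(Z,\cE)\to H^p(Z',\cE)$ is surjective for $p=1$ and bijective for $p\geq2$. This gives (2), and (1) follows by induction on $l(w)$.
\end{proof}

\section{Cohomology of $\fn$ with coefficients in $\fg/\fb^+$}

Throughout this section, $\beta$ is a positive root such that $(\beta,\alpha_i)\leq0$ for all $i$. There is no such root in finite type. For a $\fb^+$-module $M$ which is a sum of weight spaces, $H^p(\fn,M)_\lambda$ denotes the cohomology of the complex of cochains that are homogeneous of weight $\lambda$. Our aim is to show that $H^p(\fn,\fg/\fb^+)_{-\beta}=0$ for $p\ne1$.

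The tool is Nakano's identity. Its use in Lie algebra cohomology is due to Teleman \cite{Te}. Lemma \ref{bochner} below is modelled on the computations of Fishel, Grojnowski and Teleman \cite{FGT} and of Slofstra \cite{Sl} for loop algebras. In our situation the form on $\fh$ is indefinite, and we control its contribution by the following inequality. For $\gamma,\gamma'\in R^+$ and $s,t\in\mathbb R$, put
\[
q_{\gamma,\gamma'}(s,t)=(s\gamma+t\gamma',s\gamma+t\gamma')-s^2(\beta,\gamma)-t^2(\beta,\gamma').
\]

\begin{lemma}\label{quad}
If $\gamma+\gamma'\leq\beta$, then $q_{\gamma,\gamma'}(s,t)\geq0$. If equality holds, then $s\gamma+t\gamma'\in\mathbb R\beta$.
\end{lemma}

\begin{proof}
Write $\beta=\sum N_i\alpha_i$, $\gamma=\sum n_i\alpha_i$ and $\gamma'=\sum n_i'\alpha_i$, with $i\in\supp\beta$. Put $c_i=(sn_i+tn_i')/N_i$. Since $n_i+n_i'\leq N_i$, the Cauchy--Schwarz inequality gives $N_ic_i^2\leq s^2n_i+t^2n_i'$. As $(\beta,\alpha_i)\leq0$, we obtain
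\[
q_{\gamma,\gamma'}(s,t)\geq\sum_{i,j}N_iN_j(\alpha_i,\alpha_j)(c_ic_j-c_i^2)=-\sum_{i<j}N_iN_j(\alpha_i,\alpha_j)(c_i-c_j)^2\geq0.
\]
The support of a root is connected, so equality forces all the $c_i$ to be equal.
\end{proof}

For the rest of this section we replace $\fg$ by its split real form. For $x\in\fg$, let $x_-,x_0,x_+$ be its components in $\fn^-,\fh,\fn$, and put $x_{\geq0}=x_0+x_+$. Let $x\mapsto x^*$ be the anti-involution which fixes $\fh$ and exchanges $e_i$ with $f_i$. The symmetric form $(x\mid y)=(x,y^*)$ satisfies $([z,x]\mid y)=(x\mid[z^*,y])$. It is positive definite on $\fn$ and on $\fn^-$ by \cite[Theorem 11.7]{Kac}.

Choose an orthonormal basis $(x_a)$ of $\fn$, indexed by an ordered set, with $x_a\in\fg_{\gamma_a}$. Put $y_a=x_a^*$. Then $[x_a,y_b]_0=\delta_{ab}h_a$, where $\mu(h_a)=(\mu,\gamma_a)$ for every weight $\mu$. By \cite[Lemma 11.6]{Kac}, we have $\sum_a[x_a,[y_a,x]_+]=(2\rho-\gamma,\gamma)x$ for $x\in\fg_\gamma\subset\fn$. Equivalently, in each weight,
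\begin{equation}\label{casimir}
\sum_{a,b}[x_a,x_b]\otimes[x_a,x_b]=\sum_a(2\rho-\gamma_a,\gamma_a)\,x_a\otimes x_a.
\end{equation}

We identify $\fg/\fb^+$ with $\fn^-$ and, through $(\ ,\ )$, with the graded dual of $\fn$. Let $C^p=\bigwedge^p\fn^-\otimes\fn^-$. Its elements are multilinear forms $F(z_1,\ldots,z_p;z_0)$ on $\fn$, alternating in $z_1,\ldots,z_p$. Let $\kappa_a$ be the height of $\gamma_a$, and let $\kappa$ be the derivation of $\fn$, and of $\fn^-$, which multiplies $x_a$ and $y_a$ by $\kappa_a$. Give $C=\bigoplus C^p$ the inner product for which the monomials $y_{a_1}\wedge\cdots\wedge y_{a_p}\otimes y_b$ $(a_1<\cdots<a_p)$ are orthogonal, of squared norm $\kappa_{a_1}\cdots\kappa_{a_p}$. We use the following operators on $C$.
\begin{itemize}
\item For $z\in\fb^+$, $L_z$ is the derivation which acts on every factor by $\eta\mapsto[z,\eta]_-$.
\item For $\xi\in\fn^-$, $\nabla_\xi$ is the derivation which acts by $\eta\mapsto\kappa^{-1}[\xi,\kappa\eta]$ on the exterior factors, and by $\ad\xi$ on the last factor. It is the adjoint of $L_{\xi^*}$.
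\item For $z\in\fn$, $\iota_z$ is the contraction in the exterior factors, and $\theta_z$ is its adjoint.
\end{itemize}
We abbreviate $L_{x_a},\nabla_{y_a},\iota_{x_a},\theta_{x_a}$ to $L_a,\nabla_a,\iota_a,\theta_a$. Thus $\theta_a$ is exterior multiplication by $\kappa_a^{-1}y_a$. Put
\[
d=\sum_a\theta_aL_a,\qquad\text{with adjoint}\qquad d^\dagger=\sum_a\nabla_a\iota_a.
\]
Since $[z,\kappa z']+[\kappa z,z']=\kappa[z,z']$, the substitution $F\mapsto F(\kappa z_1,\ldots,\kappa z_p;z_0)$ turns $d$ into the Chevalley--Eilenberg differential. So the finite dimensional complex $(C_{-\beta},d)$ computes $H^*(\fn,\fg/\fb^+)_{-\beta}$. All the sums below have finitely many non zero terms on $C_{-\beta}$.

For a bilinear form $\psi$ on $\fn$, write $\psi_{ab}=\psi(x_a,x_b)$ and
\[
N(\psi)=\sum_{a,b,c}\big(\psi([x_c,x_a],x_b)+\psi([x_c,x_b],x_a)\big)^2+\sum_{a,b}q_{\gamma_a,\gamma_b}(\psi_{ab},\psi_{ba}).
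\]

\begin{lemma}\label{bochner}
Let $F\in C^p_{-\beta}$ with $p\geq1$. For $J=(a_2<\cdots<a_p)$, put $\kappa_J=\kappa_{a_2}\cdots\kappa_{a_p}$ and $\psi_J(x,x')=F(x,x_{a_2},\ldots,x_{a_p};x')$. Then
\[
\|dF\|^2+\|d^\dagger F\|^2=\sum_a\kappa_a^{-1}\|L_aF\|^2+\frac12\sum_J\kappa_JN(\psi_J).
\]
\end{lemma}

\begin{proof}
\underline{Step 1:} We compute $\mathcal R=dd^\dagger+d^\dagger d-\sum_a\kappa_a^{-1}\nabla_aL_a$ on $C_{-\beta}$.

We have $\iota_b\theta_a+\theta_a\iota_b=\delta_{ab}\kappa_a^{-1}$ and $\iota_bL_a=L_a\iota_b-\iota_{[x_a,x_b]}$. Taking adjoints in the latter relation gives $\nabla_b\theta_a=\theta_a\nabla_b+\theta_{[x_a,x_b]}$. Hence
\begin{align*}
\mathcal R&=\sum_{a,b}\big(\theta_aL_a\nabla_b\iota_b-\nabla_b\theta_a\iota_bL_a\big)\\
&=\sum_{a,b}\big(\theta_a[L_a,\nabla_b]\iota_b+\theta_a\nabla_b\iota_{[x_a,x_b]}-\theta_{[x_a,x_b]}L_a\iota_b+\theta_{[x_a,x_b]}\iota_{[x_a,x_b]}\big).
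\end{align*}
By invariance of the form,
\begin{equation}\label{const}
\sum_c([x_a,x_c]\mid x_b)\,y_c=-[x_a,y_b]_-,\qquad\sum_c([x_c,x_b]\mid x_a)\,x_c=[x_a,y_b]_+.
\end{equation}
For $z\in\fn$ and $\xi\in\fn^-$, put
\[
\Theta(z,\xi)=[L_z,\nabla_\xi]-\nabla_{[z,\xi]_-}-L_{[z,\xi]_{\geq0}}.
\]
Then \eqref{casimir} and \eqref{const} give
\[
\mathcal R=\sum_{a,b}\theta_a\Theta(x_a,y_b)\iota_b+\sum_a\theta_a\big(L_{h_a}+(2\rho-\gamma_a,\gamma_a)\big)\iota_a.
\]
As $\iota_aF$ has weight $\gamma_a-\beta$, the last sum equals $\sum_a(2\rho-\beta,\gamma_a)\theta_a\iota_a$ on $C_{-\beta}$.

\underline{Step 2:} The derivation $\Theta(z,\xi)$ is the sum of a part $\Theta'$ acting on the exterior factors and a part $\Theta''$ acting on the last factor. We show that $\Theta'$ does not contribute.

On the exterior factors we have $\nabla_\xi\eta-\nabla_\eta\xi=[\xi,\eta]$. Therefore
\[
\Theta'(z,\xi)\eta-\Theta'(z,\eta)\xi=\big([z,[\xi,\eta]]-[\xi,[z,\eta]]-[[z,\xi],\eta]\big)_-=0.
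\]
So $\Theta'(x_a,y_b)y_c$ is symmetric in $b$ and $c$, and
\[
\sum_b\Theta'(x_a,y_b)\iota_b=\sum_{b,c}\big(\Theta'(x_a,y_b)y_c\big)\wedge\iota_c\iota_b=0.
\]
On the last factor, the Jacobi identity gives
\[
\Theta''(z,\xi)\eta=[z,[\xi,\eta]]_--[\xi,[z,\eta]_-]-[[z,\xi],\eta]_-=[\xi,[z,\eta]_{\geq0}]_-.
\]

\underline{Step 3:} Fix $J$, and put $\psi=\psi_J$ and $\eta_a=\sum_b\psi_{ab}y_b$. By Steps 1 and 2, the contribution of $J$ to the inner product of $\mathcal RF$ with $F$ is $\kappa_J$ times
\[
\sum_{a,b}\big([x_a,\eta_b]_{\geq0}\mid[x_b,\eta_a]_{\geq0}\big)+\sum_{a,b}(2\rho-\beta,\gamma_a)\psi_{ab}^2.
\]
In the first sum, the components in $\fh$ give $\sum(\gamma_a,\gamma_b)\psi_{ab}\psi_{ba}$. By \eqref{const}, the components in $\fn$ give $\sum\psi([x_c,x_a],x_b)\,\psi([x_c,x_b],x_a)$. By \eqref{casimir}, the second sum equals
\[
\sum_{a,b,c}\psi([x_c,x_a],x_b)^2+\sum_{a,b}(\gamma_a-\beta,\gamma_a)\psi_{ab}^2.
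\]
These four terms add up to $\frac12N(\psi)$.
\end{proof}

\begin{proposition}\label{lie}
$H^p(\fn,\fg/\fb^+)_{-\beta}=0$ for $p\neq1$.
\end{proposition}

\begin{proof}
Put $\fn'=[\fn,\fn]$. An invariant linear form on $\fn$ vanishes on $\fn'\supset\fg_\beta$, which settles the case $p=0$.

Let $p\geq2$, and suppose that the cohomology is not zero. Then there is a non zero $F\in C^p_{-\beta}$ with $dF=d^\dagger F=0$. If $(\psi_J)_{ab}\ne0$, then $\gamma_a+\gamma_b\leq\beta$. So by Lemma \ref{quad}, all the terms on the right side in Lemma \ref{bochner} are non negative, and hence zero. Thus $F$ is $\fn$-invariant, and every $\psi=\psi_J$ has the following properties:
\begin{enumerate}
\item[(a)] the trilinear form $\tau(z,x,x')=\psi([z,x],x')$ on $\fn$ is alternating;
\item[(b)] $q_{\gamma_a,\gamma_b}(\psi_{ab},\psi_{ba})=0$ for all $a,b$.
\end{enumerate}

We first note that $\psi$ is symmetric on $\fn'\times\fn'$. Indeed, by (a), the expression
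\[
\psi([[z,z'],x],x')=\tau([z,z'],x,x')=\psi([x,x'],[z,z'])
\]
is alternating in $(z,z')$ and in $(x,x')$, and its cyclic sum over $z,z',x$ is zero. These are the symmetries of a curvature tensor, and they imply symmetry under exchange of the two pairs.

Since $F$ is invariant, $\{z\in\fn:F(\,\cdot\,;z)=0\}$ is a proper ideal of $\fn$, so it misses some $e_i$. Choose distinct basis vectors $z_1,\ldots,z_p$, of weights $\delta_1,\ldots,\delta_p$, with $F(z_1,\ldots,z_p;e_i)\neq0$. Then
\begin{equation}\label{sum}
\sum_{k=1}^p(\alpha_i,\delta_k)=(\alpha_i,\beta-\alpha_i)<0.
\end{equation}
Fix $k$, and let $\psi=\psi_J$, where $J$ indexes the $z_l$ with $l\neq k$. Then $\psi(z_k,e_i)\neq0$, and $\psi_{ab}=0$ unless $\gamma_a+\gamma_b=\alpha_i+\delta_k$.

\underline{Case 1:} $\psi$ is not zero on $\fn'\times\fn'$.

Then $\psi_{ab}=\psi_{ba}\neq0$ for some $a,b$, and (b) gives $q_{\gamma_a,\gamma_b}(1,1)=0$. This number depends only on $\gamma_a+\gamma_b$, so $q_{\alpha_i,\delta_k}(1,1)=0$. As $q_{\alpha_i,\delta_k}$ is positive semidefinite, its derivative in $s$ vanishes at $(1,1)$. This says that
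\[
(\alpha_i,\delta_k)=(\alpha_i,\beta-\alpha_i).
\]

\underline{Case 2:} $\psi$ is zero on $\fn'\times\fn'$.

By (a), $\tau$ is then an alternating form on $\fn/\fn'$. Since $\psi(z_k,e_i)\ne0$, either $\delta_k$ is simple, or $\delta_k=\alpha_j+\alpha_l$ with $i,j,l$ distinct. By (b) and Lemma \ref{quad}, we have $s\delta_k+t\alpha_i\in\mathbb R\beta$, where $s=\psi(z_k,e_i)\neq0$ and $t=\psi(e_i,z_k)$.

If $\delta_k=\alpha_i$, then $s=t$ and $\beta\in\mathbb R\alpha_i$, which is false. So $s\delta_k+t\alpha_i$ is a non zero multiple of $\beta$. Hence $\delta_k$ is the sum of the simple roots in $\supp\beta$ other than $\alpha_i$. As $\supp\beta$ is connected, $(\alpha_i,\delta_k)<0$. Moreover $\dim\fg_{\delta_k}=1$, because $\delta_k$ has height at most two. Therefore Case 2 occurs for at most one $k$.

Since $p\geq2$, Case 1 occurs for some $k$. This one term already equals the right side of \eqref{sum}, while all the other terms on the left side are negative. This is a contradiction.
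\end{proof}

\section{Cohomology modules of the tangent bundle of $G/B$ on $X(w)$}

In this section we prove that $H^1(w,\fg/\fb)=0$, by passing to the limit over $w$.

The $\alpha_i$-strings in $R\cup\{0\}$ are finite, unbroken and $s_i$-stable. The weights of $H^p(s_i,\gamma)$ lie in $\gamma+\mathbb Z\alpha_i$, between $\gamma$ and $s_i(\gamma)$. So \eqref{ses} and induction on $l(w)$ give the following two facts.
\begin{itemize}
\item For $\gamma\in R\cup\{0\}$, all the weights of $H^*(w,\gamma)$ lie in $R\cup\{0\}$.
\item For fixed $w$ and $\mu$, we have $H^*(w,\gamma)_\mu=0$ for all but finitely many roots $\gamma$.
\end{itemize}

Let $\fa$ run through the $T$-stable ideals of finite codimension in $\fn^-$. For $M=\fb$ or $\fg$, the quotient $M/\fa$ is a $B$-module. By the second fact, $H^p(w,M/\fa)_\mu$ is finite dimensional, and it is independent of $\fa$ once $\fa$ is small enough. We call this space $H^p(w,M)_\mu$.

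For each $i$, there are arbitrarily small $\fa$ which are stable under $\fp_i$. Namely, take the sum of the $\fg_{-\gamma}$ for which the coefficients in $\gamma$ of the $\alpha_j$, $j\ne i$, add up to at least a given number. Hence Lemma \ref{dem}(1) shows that $H^0(w,\fg)_\mu=\fg_\mu$, and that $H^p(w,\fg)_\mu=0$ for $p\geq1$.

If $M$ is one of $\fb$, $\fg$, $\fg/\fb$, or is a finite dimensional $B$-module, put
\[
\cH^p(M)=\bigoplus_\mu\varprojlim_wH^p(w,M)_\mu,
\]
where the limit is over the Bruhat order. The spaces involved are finite dimensional, so long exact sequences pass to the limit.

Let $V(\lambda)$ be the irreducible $\fg$-module with dominant highest weight $\lambda$. The Borel--Weil--Bott theorem (see \cite[\S 8.3]{Ku}) states that for a character $\nu$, we have $\cH^p(\nu)=V(\lambda)$ if $\nu=v\cdot\lambda$ with $\lambda$ dominant and $l(v)=p$, and $\cH^p(\nu)=0$ if there are no such $v$ and $\lambda$.

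\begin{lemma}\label{module}
For $M=\fb,\fg,\fg/\fb$, the spaces $\cH^p(M)$ are integrable $\fg$-modules with weights in $R\cup\{0\}$. We have $\cH^p(\fg/\fb)\simeq\cH^{p+1}(\fb)$ for $p\geq1$, and there is an exact sequence of $\fg$-modules
\begin{equation}\label{four}
0\to\fg/\fz\to\cH^0(\fg/\fb)\to\cH^1(\fb)\to0,
\end{equation}
where $\fz\subset\fh$. The module $\cH^0(\fg/\fb)$ has no non zero $\fn$-invariant vector of weight $\leq0$.
\end{lemma}

\begin{proof}
The elements $w$ with $l(s_iw)<l(w)$ are cofinal in $W$. So the action of $\fb$ on $\cH^p(M)$ extends to each $\fp_i$, compatibly with the long exact sequence. The weights lie in $R\cup\{0\}$. Hence $\cH^p(M)$ is a direct sum of finite dimensional modules for the $\mathfrak{sl}_2$ generated by $e_i$ and $f_i$.

On such a sum, an operator of positive weight which commutes with $f_i$ is zero. This applies to $(\ad e_i)^{1-\langle\alpha_j,\alpha_i\rangle}e_j$ for $j\neq i$. So the Serre relations hold, and $\fg$ acts by the Gabber--Kac theorem \cite[Theorem 9.11]{Kac}. The same remark shows that $e_i$ acts on $\cH^0(\fg)=\fg$ by $\ad e_i$.

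The long exact sequence of $0\to\fb\to\fg\to\fg/\fb\to0$ now gives the isomorphisms and \eqref{four}, with $\fz=\cH^0(\fb)$. This is an ideal of $\fg$ contained in $\fb$, so it contains no $f_i$. A vector of maximal weight in $\fz\cap\fn^-$ would therefore be killed by all the $e_i$. By \cite[Lemma 1.5]{Kac}, it follows that $\fz\subset\fh$.

Finally, an $\fn$-invariant vector of weight $\leq0$ in $\cH^0(\fg/\fb)$ generates a submodule $V$ whose weights are all $\leq0$. Hence $V$ maps to zero in $H^0(id,\fg/\fb)=\fg/\fb$. Suppose that $l(s_iw)<l(w)$ and that $V$ maps to zero in $H^0(s_iw,\fg/\fb)$. Then its image in $H^0(w,\fg/\fb)$ is a $P_i$-stable space of sections vanishing on $X(s_iw)$. Since $P_iX(s_iw)=X(w)$, this image is zero. By induction on $l(w)$, we get $V=0$.
\end{proof}

\begin{lemma}\label{euler}
We have $\cH^p(\fb)=\bigoplus_\lambda V(\lambda)^{\oplus m_p(\lambda)}$, where $\lambda$ runs through the dominant elements of $R^-\cup\{0\}$ and the $m_p(\lambda)$ are finite. Moreover $m_2(0)=0$, and for each such $\lambda$,
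\[
\sum_p(-1)^pm_p(\lambda)=\sum_{v\in W}(-1)^{l(v)}\dim\fg_{\lambda+\rho-v\rho}.
\]
\end{lemma}

\begin{proof}
Suppose that $v\cdot\lambda=-\gamma$, with $\lambda$ dominant and $\gamma\in R^+\cup\{0\}$. Then
\[
\lambda=-v^{-1}(\gamma)-(\rho-v^{-1}\rho),\qquad(\gamma,\gamma)=(\lambda,\lambda)+2(\lambda+\rho,\rho-v^{-1}\rho).
\]
Here $\rho-v^{-1}\rho$ is the sum of the roots in $R^+(v)$, and $-v^{-1}(\gamma)$ is one of them if it is positive. So the first equation gives $\lambda\leq0$. The numbers $(\gamma,\gamma)$ are bounded above, so the second equation leaves finitely many $v$ for each $\lambda$.

Thus, for each $\mu$, only finitely many $\gamma$ satisfy $\cH^*(-\gamma)_\mu\neq0$, and none do unless $\mu\leq0$. Interchanging the limits over $w$ and $\fa$, we get $\cH^p(\fb)_\mu=\cH^p(\fb/\fa)_\mu$ for small $\fa$. Filter $\fb/\fa$ by one dimensional modules. We find that $\cH^p(\fb)$ has finite dimensional weight spaces, that its weights are $\leq0$, and that
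\[
\sum_p(-1)^p\ch\cH^p(\fb)=\sum_{\lambda\leq 0\text{ dominant}}\ \sum_{v\in W}(-1)^{l(v)}\dim\fb_{v\cdot\lambda}\,\ch V(\lambda).
\]
The integrable module $\cH^p(\fb)$ is therefore completely reducible, by \cite[Theorem 10.7]{Kac}. For dominant $\lambda\leq0$ we have $v\cdot\lambda\leq0$, so $\dim\fb_{v\cdot\lambda}=\dim\fg_{v\cdot\lambda}=\dim\fg_{\lambda+\rho-v^{-1}\rho}$. This gives the formula.

If $\cH^2(\fb)_0\neq0$, then $\gamma=\rho-v\rho$ is a root for some $v$ of length two. It is not simple and satisfies $(2\rho-\gamma,\gamma)=0$, contrary to \eqref{rho}. Hence $m_2(0)=0$.
\end{proof}

In finite type the following theorem is due to Kannan \cite[Theorems 4.1 and 6.5]{Ka}.

\begin{theorem}\label{vanish}
$H^p(w,\fg/\fb)=0$ for all $w\in W$ and all $p\geq1$.
\end{theorem}

\begin{proof}
By Corollary \ref{surj}(1), we need only treat $p=1$. Append the sequence $1,\ldots,n,1,\ldots,n,\ldots$ to a reduced expression of $w$. The resulting elements $u_j$ are cofinal in $W$. So by Corollary \ref{surj}(2), $H^1(w,\fg/\fb)$ is a quotient of $\cH^1(\fg/\fb)\simeq\cH^2(\fb)$.

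By Lemma \ref{euler}, it remains to prove that $m_2(\lambda)=0$ when $\lambda=-\beta$ is dominant and $\beta\in R^+$. Write $m_p=m_p(\lambda)$ and $h=\dim H^1(\fn,\fg/\fb^+)_\lambda$. By Corollary \ref{surj}(1) and Lemma \ref{module}, $m_p=0$ for $p\geq3$.

\underline{Step 1:} $m_0-m_1+m_2=-h$.

Suppose that $\lambda+\rho-v\rho=\gamma$ lies in $R^+\cup\{0\}$. Then $\beta+\gamma=\rho-v\rho$, and so
\[
0=(2\rho-\beta-\gamma,\beta+\gamma)=(2\rho-\gamma,\gamma)+2(\rho,\beta)-(\beta,\beta+2\gamma).
\]
The right side is positive by \eqref{rho} and the dominance of $-\beta$, which is absurd. Hence $\fg$ may be replaced by $\fn^-$ in the formula of Lemma \ref{euler}. By the denominator identity
\[
\sum_p(-1)^p\ch{\textstyle\bigwedge^p}\fn^-=\sum_{v\in W}(-1)^{l(v)}e^{v\rho-\rho},
\]
the right side of that formula is then the Euler characteristic of the complex $C_{-\beta}$. This is $-h$ by Proposition \ref{lie}.

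\underline{Step 2:} $m_1\leq h$.

By Lemma \ref{module}, the connecting map of \eqref{four} embeds the space of $\fn$-invariant vectors of weight $\lambda$ in $\cH^1(\fb)$ into $H^1(\fn,\fg/\fz)_\lambda$. A $1$-cocycle on $\fn$ is determined by its values on the $e_i$, and no $\lambda+\alpha_i$ is a weight of $\fb^+$. So $H^1(\fn,\fb^+/\fz)_\lambda=0$. Therefore $H^1(\fn,\fg/\fz)_\lambda$ embeds into $H^1(\fn,\fg/\fb^+)_\lambda$.

The two steps give $m_0+m_2=m_1-h\leq0$, so $m_2=0$.
\end{proof}

\section{Main Theorem}

We keep the notation $Z=Z(\ui)$, $D$ and $u_j$ of Section 2. Critical pairs were defined in the introduction. Note that $\mu_{t,j}=s_{i_t}\cdot\alpha_{i_j}$.

\begin{theorem}\label{main}
Let $G$ be a simple algebraic group or a symmetrizable Kac--Moody group. Let $\ui=(i_1,\ldots,i_r)$ be any sequence, and let $p\geq1$.
\begin{enumerate}
\item We have $H^p(Z,T_Z(-\log D))=0$ and, as $B$-modules,
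\[
H^p(Z,T_Z)\simeq\bigoplus_{j=1}^rH^p(u_{j-1},\alpha_{i_j}).
\]
\item Suppose that $\ui$ is reduced. The $j$-th summand is isomorphic to $H^{p-1}(u_t,\mu_{t,j})$ if there is a critical pair $(t,j)$, and it is zero otherwise.
\item Suppose that $\ui$ is reduced. Then $H^1(Z,T_Z)=0$ if and only if, for every critical pair $(t,j)$, some $\gamma\in R^+(u_t)$ satisfies $\langle\mu_{t,j},\gamma\rangle<0$.
\end{enumerate}
\end{theorem}

\begin{proof}
Proof of (1): The vanishing follows from Proposition \ref{compare} and Theorem \ref{vanish}. Let $N_j$ be the normal bundle of $D_j$ in $Z$. The $B$-equivariant exact sequence
\[
0\to T_Z(-\log D)\to T_Z\to\bigoplus_{j=1}^rN_j\to0
\]
then gives $H^p(Z,T_Z)\simeq\bigoplus_jH^p(D_j,N_j)$.

The normal bundle of the section $Z_{j-1}\subset Z_j$ is the restriction of the relative tangent bundle $\cL(\alpha_{i_j})$. Hence $N_j$ is the pull back of $\cL(\alpha_{i_j})$ along $D_j\to Z_{j-1}$. This map is a tower of $\mathbb P^1$-bundles, so
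\[
H^p(D_j,N_j)=H^p(Z_{j-1},\cL(\alpha_{i_j}))=H^p(u_{j-1},\alpha_{i_j}).
\]

Proof of (2): If $\langle\alpha_{i_j},\alpha_{i_k}\rangle=0$ for all $k<j$, then by Lemma \ref{dem}(1) the summand is $H^p(id,\alpha_{i_j})=0$. Otherwise, let $t<j$ be the largest position with $\langle\alpha_{i_j},\alpha_{i_t}\rangle\neq0$. By Lemma \ref{dem}(1), the summand is $H^p(u_t,\alpha_{i_j})$.

The reflection $s_{i_j}$ commutes with $s_{i_k}$ for $t<k<j$. Since $\ui$ is reduced, this forces $i_t\neq i_j$, and so $\langle\alpha_{i_j},\alpha_{i_t}\rangle\leq-1$. Now apply Lemma \ref{dem}(2) if this number is $-1$, and Lemma \ref{dem}(3) if it is not.

Proof of (3): Take $p=1$ in (1) and (2), and apply Lemma \ref{sections}.
\end{proof}

If all the off diagonal entries of the generalized Cartan matrix are $0$ or $-1$, there are no critical pairs. We obtain the following extension of \cite[Section 3]{CKP} beyond finite type.

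\begin{corollary}
If $G$ is a simply laced Kac--Moody group, then $H^p(Z(w,\ui),T_{Z(w,\ui)})=0$ for all $p\geq1$, all $w\in W$ and all reduced expressions $\ui$ of $w$.
\end{corollary}

We now turn to the finite types which are not simply laced, with Bourbaki's numbering and coordinates. Here $H^p(Z,T_Z)=0$ for $p\geq2$ by \cite[Proposition 3.1]{CKP}. So rigidity is equivalent to the vanishing of all the higher cohomology of $T_Z$.

In type $C_n$ we have $\alpha_l=\epsilon_l-\epsilon_{l+1}$ for $l<n$, and $\alpha_n=2\epsilon_n$. Let $j_1<j_2<\cdots$ be the positions of the letter $n$ in a reduced expression $\ui$, and define $b_k$ by $u_{j_k-1}(\epsilon_n)=\epsilon_{b_k}$.

\begin{corollary}\label{typeC}
Let $G=PSp(2n,\mathbb C)$ with $n\geq2$, and let $\ui$ be a reduced expression of any $w\in W$. Then $\dim H^1(Z,T_Z)=d_1+d_2$, where $d_1$ and $d_2$ are as follows.
\begin{enumerate}
\item $d_1=1$ if $b_1$ is defined and equals $n-1$, and $d_1=0$ otherwise.
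\item $d_2=0$ unless $b_2$ is defined and equals $\max(\{1,\ldots,n\}\setminus\{b_1\})$. In that case,
\[
d_2=\begin{cases}2&\text{if }b_1=n,\\4&\text{if }b_1=n-1,\\n+1-b_1&\text{if }b_1\leq n-2.\end{cases}
\]
\end{enumerate}
\end{corollary}

\begin{proof}
By Theorem \ref{main}(2), only the summands $H^1(u_{j_k-1},\alpha_n)$ can be non zero. By Lemma \ref{dem}(1), we may replace $u_{j_k-1}$ by the shortest element $v$ of the coset $u_{j_k-1}\langle s_1,\ldots,s_{n-2}\rangle$.

Use the order $\epsilon_1\succ\cdots\succ\epsilon_n\succ-\epsilon_n\succ\cdots\succ-\epsilon_1$. Then $v(\epsilon_1)\succ\cdots\succ v(\epsilon_{n-1})$ and $v(\epsilon_n)=\epsilon_{b_k}$. The negative terms among the $v(\epsilon_l)$ are $-\epsilon_{b_1},\ldots,-\epsilon_{b_{k-1}}$.

If $v(\epsilon_{n-1})\succ v(\epsilon_n)$, then $v=id$ and the summand is zero. Otherwise Lemma \ref{dem}(3) identifies it with $H^0(v,\mu)$, where $\mu=\epsilon_{n-1}+\epsilon_n$. The positive roots which pair negatively with $\mu$ are $\epsilon_l-\epsilon_{n-1}$ and $\epsilon_l-\epsilon_n$, with $l\leq n-2$. So by Lemma \ref{sections}, the summand is non zero if and only if exactly $n-2$ of the $v(\epsilon_l)$ are $\succ\epsilon_{b_k}$, that is,
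\[
\big|\{1,\ldots,b_k-1\}\setminus\{b_1,\ldots,b_{k-1}\}\big|=n-2.
\]
The left side is at most $n-k$, so $k\leq2$.

For $k=1$ the condition is $b_1=n-1$. Then $v=s_{n-1}$, and $H^0(v,\mu)$ has dimension one.

For $k=2$ the condition is $b_2=\max(\{1,\ldots,n\}\setminus\{b_1\})$. Then $v=s_{b_1}s_{b_1+1}\cdots s_ns_{n-1}$, and $H^0(v,\mu)=H^0(s_{b_1}\cdots s_n,\mu)$. We compute $H^0(s_b\cdots s_n,\mu)$ from \eqref{ses}, by descending induction on $b$. At each step all the weights pair with the next simple root to at least $-1$, so no $H^1$ arises. The weights, each of multiplicity one, are
\[
\begin{array}{ll}
\epsilon_{n-1}\pm\epsilon_n&\text{for }b=n,\\
\epsilon_{n-1}+\epsilon_n,\ \ \pm(\epsilon_{n-1}-\epsilon_n),\ \ 0&\text{for }b=n-1,\\
0,\ \ \epsilon_n-\epsilon_l\ \ (b\leq l\leq n-1)&\text{for }b\leq n-2.
\end{array}
\]
This gives $d_2$.
\end{proof}

\begin{example}\label{coxeter}
Let $n\geq3$. As in \cite{CK}, write a Coxeter element as
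\[
c=[a_1,n][a_2,a_1-1]\cdots[a_k,a_{k-1}-1],
\]
where $[i,j]=s_i\cdots s_j$ and $n\geq a_1>\cdots>a_k=1$. Let $\ui$ be a concatenation of $n$ reduced expressions of $c$, which is a reduced expression of $w_0$. Then $b_1=a_1$ and $\epsilon_{b_2}=c(\epsilon_{a_1})$. So $(b_1,b_2)=(a_1,a_2)$ if $k\geq2$, and $(b_1,b_2)=(1,2)$ if $k=1$. Hence $\dim H^1(Z,T_Z)$ is $1$ if $a_1=n-1$, is $2$ if $a_2=n-1$, and is $0$ otherwise. This contains \cite[Theorem 8.1]{CK}.

For $n=3$, neither of the reduced expressions
\[
(1,2,3,2,1,2,3,2,3)\qquad\text{and}\qquad(2,3,2,3,1,2,3,2,1)
\]
of $w_0$ comes from a Coxeter element, even up to commuting relations. The first has $(b_1,b_2)=(1,2)$ and gives a rigid variety. The second has $(b_1,b_2)=(2,3)$ and gives $\dim H^1(Z,T_Z)=5$.
\end{example}

\begin{corollary}
Let $\ui$ be a reduced expression of any $w\in W$.
\begin{enumerate}
\item In type $B_n$, the variety $Z(w,\ui)$ fails to be rigid if and only if there is a position $j$ such that $i_j=n-1$, $u_{j-1}(\epsilon_n)<0$, and $u_{j-1}(\epsilon_l-\epsilon_{n-1})>0$ for all $l\leq n-2$.
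\item In type $F_4$, it fails to be rigid if and only if there is a position $t$ such that $(i_t,i_{t+1})=(3,2)$ or $(i_t,i_{t+1},i_{t+2})=(3,4,2)$, and $u_t$ sends each of the six roots
\[
\epsilon_1-\epsilon_3,\qquad\epsilon_2-\epsilon_3,\qquad\tfrac12(\epsilon_1\pm\epsilon_2-\epsilon_3\pm\epsilon_4)
\]
to a positive root.
\item In type $G_2$, it is rigid if and only if $w\in\{id,s_1,s_2,s_2s_1\}$.
\end{enumerate}
\end{corollary}

\begin{proof}
Proof of (1): A critical pair has $(i_t,i_j)=(n,n-1)$, and the letters between $t$ and $j$ are at most $n-3$. Hence $u_{j-1}(\epsilon_n)=u_t(\alpha_n)<0$. Conversely, if $i_j=n-1$ and $u_{j-1}(\epsilon_n)<0$, then $H^1(u_{j-1},\alpha_{n-1})=H^0(u_{j-1},\epsilon_{n-1})$ by Lemma \ref{dem}(3). Now use Lemma \ref{sections} and Theorem \ref{main}.

Proof of (2): The critical pairs are given by the two patterns in the statement, and $\mu_{t,j}=\alpha_2+\alpha_3=\epsilon_3$. The six roots listed are the positive roots which pair negatively with $\epsilon_3$. Now use Theorem \ref{main}(3).

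Proof of (3): A critical pair is an occurrence of the consecutive letters $1,2$, and $\mu_{t,j}=2\alpha_1+\alpha_2$ is dominant. So $Z(w,\ui)$ is rigid exactly when there is no critical pair.
\end{proof}

\end{document}
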